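\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}

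\begin{document}

\title[A short proof of integrality]{A short proof of the integrality of $v$-adic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R58, 11M32}

\begin{abstract}
Y.-T.~Chen gave a lower bound for the valuation of the $v$-adic multiple zeta values $\zeta_A(\fs)_v$ of Chang and Mishiba, which shows that they are integral at almost every place $v$. We give a short, self-contained proof of his bound. The explicit formulas for logarithm coefficients and the functional equation for polylogarithms in the original proof are replaced by the observation that $cI-N$ divides $c^wI$ when $N^w=0$. As a supplement, we show that for almost all $v$ the valuation is at least the smaller of $q$ and the weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multiple zeta values in characteristic zero}
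An \emph{index} is a tuple $\fs=(s_1,\dots,s_r)$ of positive integers. Its \emph{weight}, \emph{depth} and \emph{height} are
$$\wt(\fs):=s_1+\cdots+s_r,\qquad \dep(\fs):=r,\qquad \height(\fs):=\#\{i\mid s_i\geq 2\}.$$
When $s_1\geq 2$, the sum of $n_1^{-s_1}\cdots n_r^{-s_r}$ over $n_1>\cdots>n_r\geq 1$ converges to a real number, called a multiple zeta value (MZV). Furusho \cite{F04} constructed $p$-adic counterparts of these numbers by continuing multiple polylogarithms beyond the open unit disk. By work of Akagi--Hirose--Yasuda and of Chatzistamatiou \cite{Cha17}, the $p$-adic MZV of a fixed index has valuation at least the weight for almost every prime $p$. An account of this result and of its application to finite MZVs is given in \cite[Sec.~1.1]{Che23}.

\subsection{Multiple zeta values over function fields}
Let $A=\FF_q[\theta]$. Thakur \cite{T04} attached to each index the $\infty$-adic sum $\zeta_A(\fs)$ of $a_1^{-s_1}\cdots a_r^{-s_r}$ over monic $a_i\in A$ with $\deg a_1>\cdots>\deg a_r$. Chang and Mishiba \cite{CM21} expressed it through values at integral points of the Carlitz multiple star polylogarithms (CMSPLs)
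$$\Li^\star_\fs(z_1,\dots,z_r):=\sum_{i_1\geq\cdots\geq i_r\geq 0}\frac{z_1^{q^{i_1}}\cdots z_r^{q^{i_r}}}{L_{i_1}^{s_1}\cdots L_{i_r}^{s_r}},\qquad L_i:=\prod_{j=1}^i(\theta-\theta^{q^j}).$$
At a finite place $v$ these series need not converge at integral points, but they can be continued there by means of the logarithm of a $t$-module \cite{CM19}. The same expression then defines the $v$-adic MZV $\zeta_A(\fs)_v$.

The integrality of $\zeta_A(\fs)_v$ for almost all $v$ is due to Chen \cite{Che23}, whose proof is the only one known to us. It starts from the formula of \cite[Prop.~3.2.1]{CM19} for certain entries of the logarithm coefficients and extends it to a whole row. Carlitz difference operators then turn this into a functional equation, which writes each continued CMSPL as a combination of convergent ones, and these are estimated. Such functional equations have other uses, notably in \cite{CCM22}. Our purpose is to show that the valuation bound requires none of these computations.

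\subsection{Outline and statement of the result}
Section 2 contains the notation and the valuations of $L_i$ and of the Carlitz factorials.

In Section 3, we bound the $v$-adic CMSPLs of weight $w$. Up to a unit, such a value is a series $\sum_i\by_i\bx^{(i)}$, where $\bx\equiv 0\pmod v$ and $\by_i$ is a row of the $i$-th logarithm coefficient. So it suffices to know a denominator of $\by_i$. Passing from $\by_{i-1}$ to $\by_i$ involves a single division, by a matrix $cI-N$ with $c=L_i/L_{i-1}$ and $N^w=0$. This matrix divides $c^wI$, and hence $L_i^w$ is a denominator (Lemma~\ref{key}). No nested sum appears, and there is no induction on the depth in this step.

In Section 4, we deduce Chen's theorem \cite[Thm.~4.2.1]{Che23}, restated there as Theorem~\ref{main}.

\begin{theorem}[Chen]
Let $\fs$ be an index of weight $w$, let $v$ be a finite place with residue field of order $q_v$, and put $B_{w,v}:=\min_{n\in\mathbb{Z}_{\geq 0}}\{q_v^n-nw\}$. Then
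$$\ord_v(\zeta_A(\fs)_v)\geq B_{w,v}-\frac{w-\dep(\fs)-\height(\fs)}{q_v-1}.$$
Moreover, $\zeta_A(\fs)_v$ is a $v$-adic integer whenever $q_v\geq w$.
\end{theorem}

Section 5 is not needed for this proof. There we look more closely at the first term of the series and obtain $\ord_v(\zeta_A(\fs)_v)\geq\min\{w,q\}$ for $q_v\geq 2w$. In that range the theorem above gives only the lower bound $1$.

We take from the literature only the constructions needed to define $\zeta_A(\fs)_v$. Two auxiliary statements, Propositions~\ref{basic} and~\ref{unit}, are known, and we include short proofs of both. The recurrence for the logarithm coefficients, and the idea of simplifying it by a left factor which kills $N$, go back to Anderson and Thakur \cite[Sec.~2.1]{AT90}. They are also the starting point of \cite{CM19} and \cite{Che23}, where the recurrence is solved. Earlier estimates close to Lemma~\ref{key} are discussed in Remark~\ref{compare}.

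\section{Preliminaries}

\subsection{Notations}
We use the following symbols, in addition to those of Section 1.
\begin{itemize}
\setlength{\leftskip}{0.8cm}
\item[$k$] := $\FF_q(\theta)$.
\item[$v$] := a monic prime of $A$. We write $v(t)$ for the same polynomial in a new variable $t$.
\item[$\epsilon_v$] := $\deg v$.
\item[$\FF_v$] := $A/vA$, a field with $q_v=q^{\epsilon_v}$ elements.
\item[$k_v,A_v$] := the $v$-adic completions of $k$ and $A$.
\item[$\ord_v$] := the valuation on $k_v$ with $\ord_v(v)=1$.
\item[$M^{(i)}$] := the matrix obtained by raising each entry of $M$ to the power $q^i$.
\end{itemize}

\subsection{Basic estimates}
For $i\geq 0$ put $D_i:=\prod_{j=1}^i(\theta^{q^j}-\theta)^{q^{i-j}}$. If $s\in\NN$ and $s-1=\sum_i n_iq^i$ in base $q$, the Carlitz factorial is $\Gamma_s:=\prod_iD_i^{n_i}$. For an index $\fs$ we write $\Gamma_\fs:=\Gamma_{s_1}\cdots\Gamma_{s_r}$.

\begin{proposition}[cf.~{\cite[Prop.~2.2.1]{Che23}}]\label{basic}
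We have $\ord_v(L_i)=\lfloor i/\epsilon_v\rfloor$ and
$$\ord_v(\Gamma_\fs)\leq\frac{\wt(\fs)-\dep(\fs)-\height(\fs)}{q_v-1}.$$
If $q_v\geq\wt(\fs)$, then $\ord_v(\Gamma_\fs)=0$.
\end{proposition}

\begin{proof}
The prime $v$ divides $\theta^{q^j}-\theta$ exactly once if $\epsilon_v\mid j$, and not at all otherwise. This gives $\ord_v(L_i)$, and also
$$\ord_v(D_i)=\sum_{1\leq m\leq i/\epsilon_v}\frac{q^i}{q_v^m}<\frac{q^i}{q_v-1}.$$
For $s\geq 2$ the integer $(q_v-1)\ord_v(\Gamma_s)$ is therefore less than $s-1$. So it is at most $s-2$, and it is zero if $s\leq q_v$. As $\Gamma_1=1$, both claims on $\Gamma_\fs$ follow by summing over the $s_i\geq 2$.
\end{proof}

\subsection{Logarithms of $t$-modules}
Let $\tau$ be the operator $\bx\mapsto\bx^{(1)}$, so that $\tau M=M^{(1)}\tau$. We only need those $t$-modules $G=(\mathbb{G}_a^d,\rho)$ of Anderson \cite{A86} for which the $\FF_q$-algebra homomorphism $\rho:\FF_q[t]\to\Mat_d(A[\tau])$, $a\mapsto\rho_a$, is given by
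\begin{equation}\label{rho}
\rho_t=\theta I_d+N+E\tau,
\end{equation}
with $N\in\Mat_d(\FF_q)$ nilpotent and $E\in\Mat_d(A)$. Through $\rho$, the ring $\FF_q[t]$ acts on $A^d$, on $(vA)^d$ and on their quotient $\FF_v^d$. The \emph{logarithm} of $G$ is the unique series $\log_G=\sum_{i\geq 0}P_i\tau^i$ with $P_i\in\Mat_d(k)$ such that
\begin{equation}\label{log}
P_0=I_d,\qquad \log_G\circ\,\rho_t=(\theta I_d+N)\circ\log_G.
\end{equation}

\section{$v$-adic Carlitz multiple star polylogarithms}

\subsection{Formulation through $t$-modules}
The following construction is that of \cite[Sec.~3]{CM19}. Let $\fs\in\NN^r$ have weight $w$ and let $\bu=(u_1,\dots,u_r)\in A^r$. Put $d_\ell:=s_\ell+\cdots+s_r$ and $d:=\sum_\ell d_\ell$, and cut vectors and matrices of size $d$ into blocks of sizes $d_1,\dots,d_r$.
\begin{itemize}
\item $N$ is block diagonal. Its $\ell$-th block $N_\ell$ has ones just above the diagonal and zeros elsewhere.
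\item $E$ is block upper triangular. For $\ell\leq m$, its $(\ell,m)$ block has the entry $(-1)^{m-\ell}u_\ell\cdots u_{m-1}$ in the lower left corner and zeros elsewhere. For $\ell=m$ this entry is $1$.
\item $\bv_{\fs,\bu}\in A^d$ has $\ell$-th block $(0,\dots,0,(-1)^{r-\ell}u_\ell\cdots u_r)^\tr$.
\end{itemize}
Let $G_{\fs,\bu}$ be the $t$-module (\ref{rho}) with these $N$ and $E$, and let $\be$ be the row vector which picks out the $w$-th coordinate. The first block is the largest and has size $w$, so
\begin{equation}\label{nil}
N^w=0\qquad\text{and}\qquad\be N=0.
\end{equation}

The continuation of CMSPLs rests on the next fact, which is due to Anderson and Thakur \cite{AT90} in depth one and to Chang and Mishiba \cite[Prop.~4.1.1]{CM19} in general.

\begin{proposition}\label{unit}
Let $a(t):=\prod_{\ell=1}^r(v(t)^{d_\ell}-1)$. Then $\ord_v(a(\theta))=0$, and $\rho_a$ maps $A^d$ into $(vA)^d$.
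\end{proposition}

\begin{proof}
The first claim is clear. For the second we must show that $a$ kills $\FF_v^d$. As $\rho_t$ is block triangular, this module has a filtration whose quotients are $\FF_v^n$, for $n=d_1,\dots,d_r$, with $t$ acting by
$$C:(x_1,\dots,x_n)\mapsto(\theta x_1+x_2,\ \dots,\ \theta x_{n-1}+x_n,\ \theta x_n+x_1^q).$$
It is enough to prove that $v(C)^n$ is the identity.

Make the $\FF_q$-linear maps $f:\FF_v^n\to\FF_v$ into an $\FF_v[t]$-module by $tf:=f\circ C$. The coordinate functions satisfy $(t-\theta^{q^i})x_j^{q^i}=x_{j+1}^{q^i}$ for $i\geq 0$, where $x_{n+1}:=x_1^q$. Hence $(t-\theta^{q^i})^nx_1^{q^i}=x_1^{q^{i+1}}$. Since $v(t)=\prod_{0\leq i<\epsilon_v}(t-\theta^{q^i})$ in $\FF_v[t]$, we get
$$v(t)^nx_1=x_1^{q_v}=x_1.$$
Multiplying by $(t-\theta)^{j-1}$ gives $v(t)^nx_j=x_j$, that is, $x_j\circ v(C)^n=x_j$, for every $j$.
\end{proof}

\begin{definition}[{\cite[Sec.~4.1]{CM19}}]\label{defLi}
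Let $\tilde\fs$ and $\tilde\bu$ be $\fs$ and $\bu$ read backwards, and put $G:=G_{\tilde\fs,\tilde\bu}$. Choose a nonzero $a\in\FF_q[t]$ such that $\bx:=\rho_a(\bv_{\tilde\fs,\tilde\bu})$ lies in $(vA)^d$. The $v$-adic CMSPL at $\bu$ is
\begin{equation}\label{series}
\Li^\star_\fs(\bu)_v:=\frac{(-1)^{r-1}}{a(\theta)}\,\be\log_G(\bx)=\frac{(-1)^{r-1}}{a(\theta)}\sum_{i\geq 0}\be P_i\bx^{(i)}\in k_v.
\end{equation}
\end{definition}

\begin{remark}
The series converges for every $\bx\in(vA)^d$, as (\ref{term}) below shows. By (\ref{log}) and (\ref{nil}) we then have $\be\log_G(\rho_b(\bx))=b(\theta)\,\be\log_G(\bx)$ for $b\in\FF_q[t]$. So two choices $a$ and $b$ both give the same value as $ab$, and the definition does not depend on the choice.
\end{remark}

\subsection{Denominators and valuations}
The following lemma takes the place of all the explicit formulas. It uses nothing about $E$ except that its entries lie in $A$.

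\begin{lemma}\label{key}
Let $G$ be any $t$-module of the form (\ref{rho}). Suppose that $w\in\NN$ and $\be\in\Mat_{1\times d}(A)$ satisfy $N^w=0$ and $\be N=0$. Then $L_i^w\,\be P_i$ has entries in $A$ for every $i\geq 0$.
\end{lemma}

\begin{proof}
Put $\by_i:=\be P_i$. The claim holds for $\by_0=\be$. For $i\geq 1$, let $c:=\theta-\theta^{q^i}=L_i/L_{i-1}$. Multiplying (\ref{log}) on the left by $\be$ and taking the coefficient of $\tau^i$ gives
$$\by_i\,(cI_d-N)=\by_{i-1}E^{(i-1)}.$$
The matrix $Q:=\sum_{j=0}^{w-1}c^{w-1-j}N^j\in\Mat_d(A)$ satisfies $(cI_d-N)Q=c^wI_d$. Therefore
$$L_i^w\by_i=(L_{i-1}^w\by_{i-1})\,E^{(i-1)}Q,$$
and the claim follows by induction.
\end{proof}

\begin{corollary}\label{boundLi}
If $\fs\in\NN^r$ has weight $w$ and $\bu\in A^r$, then $\ord_v(\Li^\star_\fs(\bu)_v)\geq B_{w,v}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{unit} we may take $a(\theta)$ to be a $v$-adic unit in (\ref{series}). The entries of $\bx^{(i)}$ are divisible by $v^{q^i}$. With $n:=\lfloor i/\epsilon_v\rfloor=\ord_v(L_i)$, Lemma~\ref{key} gives
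\begin{equation}\label{term}
\ord_v(\be P_i\bx^{(i)})\geq q^i-nw\geq q_v^n-nw\geq B_{w,v}
\end{equation}
for every term of the series.
\end{proof}

\begin{remark}\label{compare}
Estimates for the whole matrix $P_i$ have been used to prove $v$-adic convergence. In \cite[Sec.~3.3]{CM19} the valuations of its entries are bounded below by $-i(2w-1)$. For general $t$-modules, Lucas \cite[Sec.~4]{L25} has a bound of the form $-q^m\lfloor i/\epsilon_v\rfloor$, with $m$ depending on the $t$-module. To reach $B_{w,v}$ one needs $-w\lfloor i/\epsilon_v\rfloor$, which Lemma~\ref{key} obtains by keeping only the row $\be P_i$. For $G_{\fs,\bu}$, the conclusion of the lemma can also be read off from Chen's explicit formula \cite[Prop.~3.2.2]{Che23}. The case $q=2$, $v=\theta$, $w=5$ of (\ref{term}) appears in the numerical example of \cite[Sec.~4.2]{Che23}.
\end{remark}

\section{$v$-adic multiple zeta values}

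\subsection{Formulation through Anderson--Thakur polynomials}
The polynomials $H_n\in A[t]$ of \cite{AT90} are determined by
\begin{equation}\label{AT}
\sum_{n\geq 0}\frac{H_n}{\Gamma_{n+1}|_{\theta=t}}X^n=\left(1-\sum_{i\geq 0}\frac{\prod_{j=1}^i(t^{q^i}-\theta^{q^j})}{D_i|_{\theta=t}}X^{q^i}\right)^{-1}.
\end{equation}
Fix $\fs\in\NN^r$. For $\bj=(j_1,\dots,j_r)$ with $0\leq j_i\leq\deg_tH_{s_i-1}$, let $\bu_\bj\in A^r$ have as its $i$-th entry the coefficient of $t^{j_i}$ in $H_{s_i-1}$. For $S\subseteq\{1,\dots,r-1\}$, form $\fs^S$ from $\fs$ by turning the $i$-th comma into a plus sign for each $i\in S$. Form $\bu_\bj^S$ from $\bu_\bj$ by turning the same commas into multiplication signs.

\begin{definition}[{\cite[Def.~6.1.1]{CM21}}]
The $v$-adic MZV of index $\fs$ is the finite sum
\begin{equation}\label{zeta}
\zeta_A(\fs)_v:=\frac{1}{\Gamma_\fs}\sum_{\bj,S}(-1)^{\#S}\,\theta^{j_1+\cdots+j_r}\Li^\star_{\fs^S}(\bu_\bj^S)_v\in k_v.
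\end{equation}
\end{definition}

\subsection{Main result}

\begin{theorem}\label{main}
For every index $\fs$ of weight $w$ and every finite place $v$,
$$\ord_v(\zeta_A(\fs)_v)\geq B_{w,v}-\frac{w-\dep(\fs)-\height(\fs)}{q_v-1}.$$
Moreover, $\zeta_A(\fs)_v\in A_v$ whenever $q_v\geq w$.
\end{theorem}

\begin{proof}
By (\ref{zeta}), $\Gamma_\fs\,\zeta_A(\fs)_v$ is an $A$-linear combination of $v$-adic CMSPLs of weight $w$ at points with coordinates in $A$. Corollary~\ref{boundLi} gives
$$\ord_v(\zeta_A(\fs)_v)\geq B_{w,v}-\ord_v(\Gamma_\fs),$$
and the inequality follows from Proposition~\ref{basic}. If $q_v\geq w$, then $\ord_v(\Gamma_\fs)=0$ by the same proposition, and $B_{w,v}\geq 0$ because $q_v^n\geq nq_v\geq nw$ for all integers $n\geq 0$.
\end{proof}

\begin{remark}
Integrality can fail when $q_v<w$. A computation of Mishiba, reported in \cite[Sec.~4.2]{Che23}, gives $\ord_\theta(\zeta_A(4,1)_\theta)=-3$ for $q=2$.
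\end{remark}

\section{Places of large degree}

\subsection{A sharper bound}
For $q_v>w$ we have $B_{w,v}=1$, whereas the $p$-adic bound recalled in Section 1 is the weight. The value $1$ comes from the term $i=0$ of (\ref{series}). At the points which occur in (\ref{zeta}), this term admits a better estimate.

\begin{lemma}\label{first}
In Definition~\ref{defLi}, suppose that $\bu\in\FF_q[\theta^q]^r$. Then $\ord_v(\be\bx)\geq\min\{w,q\}$.
\end{lemma}

\begin{proof}
Identify $\FF_v$ with the field of constants of $A_v$, and let $\alpha\in\FF_v$ be the residue of $\theta$. It is a simple root of $v$, so $\pi:=\theta-\alpha$ is a uniformizer. Modulo $\pi^q$, every element of $\FF_q[\theta^q]$ is congruent to a constant.

Put $\bb:=(0,\dots,0,1)^\tr\in\FF_v^w$. The entries of $\bv_{\tilde\fs,\tilde\bu}$, and those of $E\bz^{(1)}$ for any $\bz\in A^d$, lie in $\FF_q[\theta^q]$. Hence the first block of each of these vectors is congruent modulo $\pi^q$ to an element of $\FF_v\bb$. Now consider the $\bz\in A^d$ whose first block is congruent modulo $\pi^q$ to
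$$f(\pi I_w+N_1)\,\bb\qquad\text{for some }f\in\FF_v[X].$$
They form an $\FF_q$-vector space which contains $\bv_{\tilde\fs,\tilde\bu}$. It is stable under $\rho_t$, since $\theta I_w+N_1=\alpha I_w+(\pi I_w+N_1)$. So it contains $\bx$.

Choose such an $f$ for $\bx$. Reducing modulo $\pi$ gives $f(N_1)\bb=0$. The vectors $\bb,N_1\bb,\dots,N_1^{w-1}\bb$ are linearly independent and $N_1^w=0$, so $X^w$ divides $f$. The last coordinate of the first block gives $\be\bx\equiv f(\pi)\pmod{\pi^q}$, and the lemma follows.
\end{proof}

\begin{theorem}
If $\fs$ has weight $w$ and $q_v\geq 2w$, then
$$\ord_v(\zeta_A(\fs)_v)\geq\min\{w,q\}.$$
\end{theorem}

\begin{proof}
The right side of (\ref{AT}) involves $\theta$ only through $\theta^q$, so every point $\bu_\bj^S$ has coordinates in $\FF_q[\theta^q]$. Take $a$ as in Proposition~\ref{unit}. Since $\Gamma_\fs$ and $a(\theta)$ are $v$-adic units, it suffices to bound each term $\be P_i\bx^{(i)}$ of (\ref{series}) at such a point. Lemma~\ref{first} treats $i=0$. For $1\leq i<\epsilon_v$, the valuation is at least $q^i\geq q$ by (\ref{term}). For $n=\lfloor i/\epsilon_v\rfloor\geq 1$, it is at least $q_v^n-nw\geq n(q_v-w)\geq w$.
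\end{proof}

\end{document}
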